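\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\row}{row}

\begin{document}

\title{\textbf{A short proof of the asymptotic optimality \\ of partial spread submodule codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorla and Ravagnani constructed submodule codes of maximum distance and studied their asymptotic optimality over finite chain rings and over $\Z_p[i]$. We give a short, self-contained proof of their result, which treats both kinds of rings at once. It rests on one elementary inequality between the length of a module and the size of its socle. The resulting upper bound is sharper than the original one over chain rings.
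\end{abstract}

\section*{Introduction and motivation}

In compute-and-forward schemes for physical-layer network coding \cite{NG}, the packets form a module over a finite principal ideal ring (PIR) $R$, see \cite{FSK}. Extending the subspace codes of K\"otter and Kschischang \cite{KK}, Gorla and Ravagnani \cite{GR} take submodules of $R^n$ as codewords and measure their distance by means of the length. If the codewords have length $k$, then the minimum distance is at most $2k$, with equality exactly when they intersect pairwise in zero.

No statement of \cite{GR} is labeled as the main theorem. We take it to be the optimality result announced in the introduction of that paper, which has three parts. (Our numbering refers to the arXiv version of November 2016.)
\begin{itemize}
\item A construction of codes of distance $2k$ over any finite PIR, together with the matrices needed to carry it out over chain rings (Theorem 44 and Proposition 46).
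\item Explicit upper bounds for codes of distance $2k$ over chain rings and over $\Z_p^m$ (Theorem 43 and the last two bounds of Corollary 42).
\item The conclusion that the codes are asymptotically optimal over chain rings, and over $\Z_p^m$ when $m$ divides $k$. Over $\Z_p^2$ with $k$ odd, they are asymptotically optimal up to a factor $2$ (Examples 47 and 51).
\end{itemize}
This covers $\Z_p[i]$, which is a chain ring or is isomorphic to $\Z_p^2$.

The proof in \cite{GR} is the only one we know of, and it handles the two kinds of rings separately. Over chain rings it uses a Singleton-like bound, existence and uniqueness of reduced row-echelon forms over PIR's, a formula for the length in terms of pivots, the rank computations of \cite{ps}, and matrices of Delsarte \cite{Del} lifted by a determinant argument. Over $\Z_p^m$ it uses a second general bound, an enumeration of submodules by Gaussian coefficients, Lagrange multipliers, and tensor products.

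In this paper we prove all three parts without these tools. We use only the additivity of length and the existence of finite fields. Lemma \ref{socle} says that a long module has many vectors in its socle. Applied to codewords, it gives the upper bound. Applied to kernels of matrices, it gives the construction. One bound of \cite{GR} is printed with a rounding that makes it false, and we prove the unrounded form which is used there (see Remark \ref{ceiling}).

The codes are those of \cite{GR}, and the ingredients are classical. Over a field, partial spreads of this size are due to Beutelspacher \cite{Beu}, see also \cite{EV}. Their block form, the use of multiplication in an extension field, and the count of nonzero vectors can all be found in \cite{ps}. The idea of lifting matrices from the residue field is taken from \cite{GR}, where submodules of length one are also counted. Lemma \ref{socle} is a standard fact. Passing to the socle is familiar in coding over chain rings: see \cite[Section 3]{KT} for the rank metric, and \cite[Section 5.1]{Sta} for submodules under a different distance. Our contribution is the observation that this one lemma can replace the two original arguments.

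Section \ref{secprel} sets the notation and proves the lemma. Section \ref{secbounds} contains the upper bounds. Section \ref{secconstr} contains the construction and ends with the main result, Theorem \ref{main}.

\section{Algebraic preliminaries}\label{secprel}

All rings are finite, commutative, and have an identity, and all modules are finite. The \textbf{length} $\lambda(M)$ of a module $M$ is the number of steps in a composition series. It is additive on short exact sequences, and $M$ has submodules of every length from $0$ to $\lambda(M)$. For $a\in R$ we write
$$M[a]=\{v\in M : av=0\}.$$

\begin{definition}
A \textbf{submodule code} in a module $\Omega$ is a set of at least two submodules of $\Omega$, with the distance $d(M,N)=\lambda(M)+\lambda(N)-2\lambda(M\cap N)$. A \textbf{partial spread} is a set of nonzero submodules, any two of which intersect in zero. We let $A_R(n,k)$ be the largest cardinality of a partial spread in $R^n$ whose members have length $k$.
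\end{definition}

Thus a code whose codewords have length $k$ has minimum distance $2k$ if and only if it is a partial spread.

\begin{notation}\label{ring}
Unless stated otherwise, $R=R_1\times\ldots\times R_m$, where each $R_i$ is a chain ring of length $e$ with residue field $\F_q$. Let $\pi_i\in R$ have a generator of the maximal ideal of $R_i$ in position $i$, and $1$ elsewhere. Let $z_i\in R$ have a generator of the smallest nonzero ideal of $R_i$ in position $i$, and $0$ elsewhere. Then
$$(\pi_1\cdots\pi_m)^e=0,\qquad \ann(\pi_i)=(z_i),\qquad \ann(z_i)=(\pi_i).$$
We fix identifications $R/(\pi_i)=\F_q$. Each $M[\pi_i]$ is then an $\F_q$-vector space, and we have isomorphisms
\begin{equation}\label{iso}
R^n[\pi_i]=z_iR^n\longrightarrow\F_q^n,\qquad z_iy\longmapsto y \bmod \pi_i.
\end{equation}
Under these isomorphisms, a matrix over $R$ acts through its reduction modulo $\pi_i$.
\end{notation}

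\begin{examples}
The case $m=1$ is that of a finite chain ring. The case $e=1$, $q=p$ is that of $\Z_p^m$. The ring $\Z_{p^s}[i]$ is covered for every prime $p$ and every $s\ge1$: it is isomorphic to $\Z_{p^s}\times\Z_{p^s}$ if $p\equiv1 \bmod 4$, and it is a chain ring otherwise.
\end{examples}

The sum of the spaces $M[\pi_i]$ is the \textbf{socle} of $M$. It controls the length of $M$ as follows.

\begin{lemma}\label{socle}
Every $R$-module $M$ satisfies
$$\lambda(M)\le e\sum_{i=1}^m\dim_{\F_q}M[\pi_i].$$
\end{lemma}

\begin{proof}
Multiplication by $b$ maps $M[ab]$ into $M[a]$ with kernel $M[b]$. Hence $\lambda(M[ab])\le\lambda(M[a])+\lambda(M[b])$. Apply this repeatedly to $M=M[(\pi_1\cdots\pi_m)^e]$.
\end{proof}

\section{Bounds}\label{secbounds}

Given $k\ge1$, define integers $h\ge 1$ and $\ell$ by
\begin{equation}\label{hl}
\lceil k/e\rceil=mh-\ell,\qquad 0\le\ell\le m-1.
\end{equation}
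Then $h=\lceil k/\lambda(R)\rceil$. Over a chain ring we always have $\ell=0$.

\begin{theorem}\label{bound}
Let $\mC$ be a partial spread in $R^n$ whose members have length at least $k$. Then
$$|\mC|\le\frac{m(q^n-1)}{(m-\ell)(q^h-1)+\ell(q^{h-1}-1)}.$$
\end{theorem}

\begin{proof}
Let $M\in\mC$ and $u_i=\dim_{\F_q} M[\pi_i]$. By Lemma \ref{socle} we have $u_1+\ldots+u_m\ge mh-\ell$. The function $u\mapsto q^u$ is convex, so at every integer it lies on or above its secant through $h-1$ and $h$. That is, $q^{u_i}\ge q^h+(u_i-h)(q^h-q^{h-1})$. Summing over $i$ gives
$$\sum_{i=1}^m|M[\pi_i]\setminus\{0\}|=\sum_{i=1}^m(q^{u_i}-1)\ge(m-\ell)(q^h-1)+\ell(q^{h-1}-1).$$
For each $i$, the sets $M[\pi_i]\setminus\{0\}$ with $M\in\mC$ are disjoint subsets of $R^n[\pi_i]\setminus\{0\}$, which has $q^n-1$ elements by (\ref{iso}). So the left-hand side, summed over $M\in\mC$, is at most $m(q^n-1)$.
\end{proof}

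Theorem \ref{bound} is all we need for optimality. It also contains the explicit bounds of \cite{GR}, including the one for an ambient space that is not free.

\begin{corollary}\label{explicit}
Let $\mC$ be a submodule code in $\Omega\subseteq R^n$ with codewords of length $k$ and minimum distance $2k$.
\begin{enumerate}[label={\arabic*)}]
\item Let $R$ be a chain ring with maximal ideal $(\pi)$, and let $\Omega=R\times(\pi^{a_2})\times\ldots\times(\pi^{a_n})$ with $0\le a_i\le e-1$. Let $j\geq 1$ be the least integer with $(n-j)e-a_{j+1}-\ldots-a_n\le k-1$. Then
$$|\mC|\le\frac{q^j-1}{q-1}.$$
If $\Omega=R^n$, then $j=n-h+1$.
\item Let $R=\Z_p^m$. Then $|\mC|\le(p^n-1)/(p^{k/m}-1)$. If $m=2$ and $k=2h-1$, then $|\mC|\le2(p^n-1)/(p^h+p^{h-1}-2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) The projection of $\Omega$ on the last $n-j$ coordinates has an image of length less than $k$, so it is not injective on any codeword. Hence the modules $M\cap(R^j\times0)$, for $M\in\mC$, form a partial spread in $R^j$ of cardinality $|\mC|$. Apply Theorem \ref{bound} with $k=1$. For the last claim, $(n-j)e\le k-1$ is equivalent to $n-j\le h-1$.

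2) Here $k=mh-\ell$, so $(m-\ell)p^h+\ell p^{h-1}\ge mp^{k/m}$ by the inequality of arithmetic and geometric means. The first bound now follows from Theorem \ref{bound}, and the second is its case $m=2$, $\ell=1$.
\end{proof}

\begin{remark}\label{ceiling}
In \cite[Corollary 42]{GR}, the first bound of part 2) is printed as
$$|\mC|\le\frac{(p^n-1)/(p-1)}{\lceil(p^{k/m}-1)/(p-1)\rceil}.$$
This agrees with ours when $m$ divides $k$, but it is false in general. For $k=1$ and $m\ge2$ the right-hand side is $(p^n-1)/(p-1)$, whereas the $m(p^n-1)/(p-1)$ submodules of $R^n$ of length one form a code of distance $2$. The optimality argument of \cite[Example 51]{GR} uses only the bound without the ceiling.
\end{remark}

\begin{remark}
We do not need the two general bounds of \cite[Theorems 34 and 37]{GR}, but we note that their proofs merge into one count. Let $R$ be any finite ring, and let $\mC$ be a code in $\Omega$ with codewords of length $k$ and minimum distance $2\delta$. Write $\sigma(W)$ for the number of submodules of $W$ of length $k-\delta+1$. Let $U\subseteq\Omega$ have length $\lambda(\Omega)-c$, with $0\le c\le\delta-1$. Every codeword meets $U$ in length at least $k-c$, and no module of length $k-\delta+1$ lies in two codewords. Hence
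$$|\mC|\cdot\min\{\sigma(W) : W\subseteq\Omega,\ \lambda(W)=k-c\}\le\sigma(U).$$
The two bounds are the cases $c=\delta-1$ and $c=0$.
\end{remark}

\section{Constructions}\label{secconstr}

\subsection{Partial spreads over finite rings}

In this subsection $R$ is any finite ring.

\begin{definition}
A set $\mB\subseteq R^{h\times s}$ is \textbf{separating} if $xA\ne xB$ for all distinct $A,B\in\mB$ and all nonzero $x\in R^h$.
\end{definition}

The map $x\mapsto x(A-B)$ is injective if and only if its image $\row(A-B)$ has length $h\lambda(R)$. So this is the condition imposed on sets of matrices in \cite[Theorem 44]{GR}.

\begin{theorem}\label{construction}
Let $n=\nu h+\rho$ with $\nu\ge2$ and $0\le\rho\le h-1$, and let $S=\{h+\rho,\,2h+\rho,\ldots,\,n-h\}$. Let $N\subseteq R^h$ be a submodule of length $k\ge1$, and let $\mB_s\subseteq R^{h\times s}$ be a separating set for each $s\in S$. Then the submodules
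$$\{(0,\ldots,0,x) : x\in N\}\qquad\mbox{and}\qquad\{(0,\ldots,0,x,xB) : x\in N\},\quad s\in S,\ B\in\mB_s,$$
of $R^n$ have length $k$ and form a partial spread of cardinality $1+\sum_{s\in S}|\mB_s|$.
\end{theorem}

\begin{proof}
Each of these modules is isomorphic to $N$. Regard the first one as the case $s=0$, so that the block $x$ is always followed by $s$ entries. The elements of $S\cup\{0\}$ differ by at least $h$, so the blocks $x$ for different $s$ occupy disjoint positions.

Let $v$ be a nonzero vector of one of the modules. Then $x\ne0$, so the first nonzero entry of $v$ lies in the block $x$, and its position determines $s$. Hence $v$ determines $x$ and $xB$, and these determine $B$ because $\mB_s$ is separating. Therefore $v$ belongs to only one module of the list.
\end{proof}

\begin{remark}\label{same}
Theorem 44 of \cite{GR} is the following special case. Let $k=h\lambda(R)-r$ with $0\le r<\lambda(R)$, let $(\zeta)$ be an ideal of length $\lambda(R)-r$, and take $N=R^{h-1}\times(\zeta)$. Given separating sets $\mA\subseteq R^{h\times h}$ and $\mA'\subseteq R^{h\times(h+\rho)}$, take
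$$\mB_{jh+\rho}=\left\{\begin{bmatrix}A_1&\cdots&A_{j-1}&A'\end{bmatrix} : A_1,\ldots,A_{j-1}\in\mA,\ A'\in\mA'\right\},\qquad 1\le j\le\nu-1.$$
These sets are separating, block by block. The resulting code is the one of \cite{GR}, and its cardinality is $1+|\mA'|(1+|\mA|+\ldots+|\mA|^{\nu-2})$.
\end{remark}

\subsection{Asymptotic optimality}

We return to the rings of Notation \ref{ring}. A \textbf{lift} of a matrix over $\F_q$ is a matrix over $R$ that reduces to it modulo every $\pi_i$. Lifts exist, since their components over the $R_i$'s can be chosen independently.

\begin{proposition}\label{lift}
Choosing one lift of each matrix in a separating set over $\F_q$ gives a separating set over $R$. In particular, for all $s\ge h$ there is a separating set in $R^{h\times s}$ of cardinality $q^s$.
\end{proposition}

\begin{proof}
Let $A,B$ lift distinct matrices of the set, and let $K$ be the kernel of $x\mapsto x(A-B)$. The reduction of this map modulo $\pi_i$ is injective, so $K[\pi_i]=0$ for all $i$ by (\ref{iso}). Hence $K=0$ by Lemma \ref{socle}.

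For the second claim, identify $\F_q^s$ with the field $\F_{q^s}$, and $\F_q^h$ with a subspace of it. The matrices of the $q^s$ maps $y\mapsto ay$, for $a\in\F_{q^s}$, form a separating set in $\F_q^{h\times s}$, because $ay\ne by$ whenever $a\ne b$ and $y\ne0$.
\end{proof}

The case $m=1$, $s=h+\rho$ is \cite[Proposition 46]{GR}. We can now prove the main result.

\begin{theorem}\label{main}
Let $R$ be a product of $m$ finite chain rings of length $e$ with residue field $\F_q$. Let $k\ge1$, let $h$ and $\ell$ be as in (\ref{hl}), let $n\ge2h$, and let $\rho$ be the remainder of $n$ modulo $h$. There is a submodule code $\mC$ in $R^n$ with codewords of length $k$, minimum distance $2k$, and cardinality
$$|\mC|=\frac{q^n-q^{h+\rho}}{q^h-1}+1.$$
Every such code satisfies
\begin{equation}\label{ratio}
1\ge\frac{|\mC|}{A_R(n,k)}\ge\left(1-\frac{\ell}{m}\right)\left(1-q^{-h}\right).
\end{equation}
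In particular:
\begin{enumerate}[label={\arabic*)}]
\item If $R$ is a chain ring, or $R=\Z_p^m$ and $m\mid k$, or more generally $\ell=0$, then $|\mC|/A_R(n,k)\to1$ as $q\to\infty$. If in addition $h\mid n$, then $|\mC|=A_R(n,k)$.
\item If $R=\Z_p^2$ and $k$ is odd, then $\liminf_{p\to\infty}|\mC|/A_R(n,k)\ge1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $k\le emh=\lambda(R^h)$, there is a submodule $N\subseteq R^h$ of length $k$. Theorem \ref{construction}, applied to the sets of Proposition \ref{lift}, gives a code of cardinality
$$1+q^{h+\rho}+q^{2h+\rho}+\ldots+q^{n-h}=\frac{q^n-q^{h+\rho}}{q^h-1}+1.$$
This is at least $q^{n-h}$, while Theorem \ref{bound} gives $A_R(n,k)\le mq^n/\big((m-\ell)(q^h-1)\big)$. Dividing, we obtain (\ref{ratio}) and the two limits. If $\ell=\rho=0$, then $|\mC|=(q^n-1)/(q^h-1)$, which is the bound of Theorem \ref{bound}.
\end{proof}

\begin{remark}
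Theorem \ref{main} applies to the specific codes of \cite{GR}. Over a chain ring, they are the codes of Remark \ref{same} with $|\mA|=q^h$ and $|\mA'|=q^{h+\rho}$. Over $\Z_p^m$, the tensor product codes of \cite[Example 51]{GR} are obtained from Theorem \ref{construction} by taking $N=R^h$ and lifting along the diagonal embedding $\Z_p\subseteq\Z_p^m$. For $\ell>0$ one then replaces each codeword by a submodule of length $mh-\ell$. All these codes have the cardinality stated in Theorem \ref{main}. For $m\ge3$ and $\ell>0$, the lower bound on the ratio obtained in \cite{GR} has order $p^{-\ell/m}$, whereas (\ref{ratio}) stays bounded away from zero.
\end{remark}

\begin{remark}
Over a chain ring, Lemma \ref{socle} shows that the socle of each codeword has dimension at least $h$. Hence $A_R(n,k)\le A_{\F_q}(n,h)$. N\u{a}stase and Sissokho \cite{NS} proved that $A_{\F_q}(n,h)=(q^n-q^{h+\rho})/(q^h-1)+1$ whenever $h>(q^\rho-1)/(q-1)$. In that range the codes of Theorem \ref{main} are therefore optimal, and not only asymptotically so.
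\end{remark}

\end{document}
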